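\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\U}{{\cal U}}
\newcommand{\Pd}{{\cal P}}
\title{\bf An exact law for the effect of exterior Weyl fluids\\ on compact stars in Randall-Sundrum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Randall-Sundrum braneworld a star is surrounded by a Weyl fluid. Ovalle, Linares, Pasqua and Sotomayor conjectured, from two examples, that its dark radiation $\U^+$ always increases the stellar pressure and compactness, and that its dark pressure $\Pd^+$ always reduces them. We settle this conjecture in the minimal geometric deformation approach, for arbitrary seed solutions and asymptotically flat exteriors, and at finite brane tension. The changes in the redshift and in the Keplerian mass are exact integrals of a single combination of $\U^+$ and $\Pd^+$. Dark pressure acting alone does reduce the pressure and the compactness. The claim about dark radiation is false: at fixed redshift, every exterior with $\U^+\geq0$ reduces them too. We find the explicit negative profile $\U_*$ at which the effect changes sign. In the absence of a photon sphere, $\U^+<\U_*$ increases the pressure and $\U^+>\U_*$ reduces it. At fixed redshift and large enough tension this threshold extends to all $M/R<4/9$.
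\end{abstract}

\section{Introduction}

General Relativity (GR) has passed every experimental test to which it has been subjected \cite{will}, and compact stars now probe it in the strong field regime. Its predictions for these objects are especially sharp. By Birkhoff's theorem, the field outside a spherical star is fixed by one number, the mass.

Nevertheless, the dark matter and dark energy problems, and the lack of a quantum theory of gravity, motivate the study of extensions of GR. One of the best known is the Randall-Sundrum (RS) braneworld \cite{RS}, in which our universe is a brane of tension $\sigma$ in a five-dimensional bulk. The effective equations on the brane \cite{SMS,MK} contain a projection of the bulk Weyl tensor. Outside a star it acts as a fluid, described by a dark radiation $\U^+$ and a dark pressure $\Pd^+$.

These equations are not closed, and Birkhoff's theorem is lost \cite{GM}. The static exteriors depend on an arbitrary function \cite{VW}. Explicit examples include those of Dadhich, Maartens, Papadopoulos and Rezania (DMPR) \cite{DMPR} and of Casadio, Fabbri and Mazzacurati (CFM) \cite{CFM}, and others follow from equations of state for the Weyl fluid \cite{HM}. Ponce de Leon matched three exteriors to a uniform interior and found that the limits on the redshift depend on the choice \cite{PdL}. Studies of the interior with an assumed closure \cite{FMP,LA,SLM} also reach model dependent conclusions.

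The minimal geometric deformation (MGD) approach \cite{MGD} turns any perfect fluid star of GR, called the seed, into a braneworld interior. Ovalle, Linares, Pasqua and Sotomayor \cite{OLPS} applied it to the Heintzmann solution and worked to first order in $1/\sigma$. They found that the DMPR exterior increases the pressure, while the CFM exterior, which has $\U^+=0$, reduces it. This led them to conjecture that dark radiation always increases the pressure and the compactness, and that dark pressure always reduces them. Later work treated the Tolman IV seed with an approximate far-field exterior \cite{OL}, stars with a Schwarzschild exterior \cite{OGC}, and a deformed Schwarzschild exterior \cite{COR}. Each of these studies fixes the exterior in advance, and we know of no result that covers a general one.

In this paper we leave both the seed and the exterior arbitrary, and we make no expansion in $1/\sigma$. We obtain a necessary and sufficient condition for the pressure to increase, prove the conjecture for dark pressure acting alone, and disprove it for dark radiation. We then find the threshold that replaces it. Section {\bf 2} collects the field equations and the matching conditions. Section {\bf 3} explains how a braneworld star is compared with a star in GR. Section {\bf 4} derives the exact law and treats dark radiation of definite sign. Section {\bf 5} establishes the threshold, and the last section contains our conclusions.

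\section{Field equations and matching conditions}

We use the conventions of Ref.~\cite{OLPS}, with $G=c=1$, $k^2=8\pi$, $\sigma>0$ and
\begin{equation}
ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2d\Omega^2 .
\end{equation}
It is convenient to write
\begin{equation}
N=e^{\nu/2},\qquad b=e^{-\lambda/2}=\sqrt{1-\frac{2m(r)}{r}},\qquad w=\frac{r\nu'}{2}.
\end{equation}

Let the seed be a regular perfect fluid star of GR with radius $R$, mass $M$, density $\rho>0$ and pressure $p\geq0$, with $p(R)=0$. The MGD interior \cite{MGD,OLPS} has the same $\rho$, $p$ and $\nu'$ as the seed, while $e^{-\lambda}$ is increased by
\begin{equation}\label{fstar}
f^*=\frac{8\pi}{\sigma}e^{-I}\int_0^r\frac{e^{I}(\rho^2+3\rho p)}{\nu'/2+2/r}\,dr ,
\qquad
I'=\frac{\nu''+\nu'^2/2+2\nu'/r+2/r^2}{\nu'/2+2/r}.
\end{equation}
This solves the effective equations exactly for every $\sigma$. We shall only need the fact that $f^*_R\equiv f^*(R)$ is positive and proportional to $1/\sigma$.

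For $r\geq R$ the Weyl fluid has density $6\U^+/k^4\sigma$, radial pressure $(2\U^++4\Pd^+)/k^4\sigma$ and tangential pressure $(2\U^+-2\Pd^+)/k^4\sigma$. In terms of
\begin{equation}
E=\frac{3r^2\,\U^+}{4\pi\sigma},\qquad Q=\frac{r^2(\U^++2\Pd^+)}{4\pi\sigma},
\end{equation}
the field equations are
\begin{align}
r(b^2)'&=1-b^2-E, \label{e1}\\
b^2(1+2w)&=1+Q, \label{e2}\\
(r^2bN')'&=EN/b. \label{e3}
\end{align}
The first two are the temporal and radial equations, and the first is equivalent to $m'=E/2$. Given the first, the third states that the Ricci scalar vanishes.

The matching conditions require $N$, $N'$ and $b$ to be continuous at $r=R$. Since the seed matches the Schwarzschild metric, they give
\begin{equation}\label{match}
w_R=\frac{M}{R-2M},\qquad b_R^2=1-\frac{2M}{R}+f^*_R,\qquad Q_R=\frac{f^*_R}{1-2M/R}>0 .
\end{equation}
Thus the profile $\U^+$ can be chosen freely. Eqs.~(\ref{e1}) and (\ref{e3}) then determine the metric, and Eq.~(\ref{e2}) determines $\Pd^+$.

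We consider all exteriors for which $\U^+$ is continuous on $[R,\infty)$, $\int_R^\infty r^2|\U^+|dr<\infty$, $b>0$, $N>0$ and $N\to1$ at infinity. We call them admissible. The integrability condition makes $m(\infty)$ finite, so that $b\to1$. With $K=r^2bN'$, Eq.~(\ref{e3}) becomes the linear system $N'=K/r^2b$, $K'=EN/b$. Its coefficients are integrable, hence $N$ and $K$ have finite limits. In particular, an integrable profile with $b>0$ and $w>0$ gives an admissible exterior after a rescaling of $t$. The limit
\begin{equation}
M_K=\lim_{r\to\infty}K=\lim_{r\to\infty}rw
\end{equation}
is the Keplerian mass, which governs distant orbits.

Three consequences of the field equations will be used repeatedly. Eqs.~(\ref{e1}) and (\ref{e3}) give
\begin{equation}\label{ric}
b^2(rw'+w^2+w)+\tfrac12 w(1-b^2-E)=E .
\end{equation}
Using Eq.~(\ref{e2}) and its derivative, we find
\begin{align}
2b^2\left[rw'+w(1+2w)\right]&=(2+w)E+wQ, \label{wp}\\
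rQ'&=(1-w)E-(1+w)Q. \label{Qp}
\end{align}
Finally, $E$ cancels from the derivative of $h=b(2+w)$. Eqs.~(\ref{e1}) and (\ref{ric}) yield
\begin{equation}\label{hp}
b\,rh'=1-h^2+3bh-3b^2=1-\frac{h^2}{4}-3\Big(b-\frac h2\Big)^2 .
\end{equation}
Hence $h'<0$ wherever $h>2$ or $h\leq-2$. Since $h\to2$ at infinity, every admissible exterior satisfies
\begin{equation}\label{hb}
h>-2,\qquad\text{and}\qquad h\leq2\quad\text{if}\quad h_R\leq2 .
\end{equation}

\section{A family of stars}

The exterior does not enter the interior equations. It fixes the redshift and the mass that a distant observer assigns to a given interior. To say that it changes the pressure, one must therefore compare stars that share some observable. Ref.~\cite{OLPS} holds fixed the radius and the central redshift. We include this choice, and also the surface redshift and the Keplerian mass.

Inside the star, $e^\nu$ differs from its value for the seed in GR by the constant factor
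\begin{equation}\label{chi}
\chi=\frac{e^{\nu(R)}}{1-2M/R}.
\end{equation}
Consider any family of seeds along which the pressure, the compactness $M/R$ and the chosen observable increase together. If $\chi>1$, the braneworld star has a smaller redshift than its own seed, both at the center and at the surface. The GR star with the same redshift then lies earlier in the family, so the braneworld star has the higher pressure and compactness. The same argument applies to the mass. Whenever the comparison star belongs to the family, we therefore have
\begin{equation}\label{rule}
\begin{array}{lll}
\text{at fixed redshift:}&\text{increase if }\chi>1,&\text{reduction if }\chi<1,\\[2pt]
\text{at fixed }M_K:&\text{increase if }M_K<M,&\text{reduction if }M_K>M.
\end{array}
\end{equation}
The words ``increases'' and ``reduces'' will always have this meaning. For a fixed equation of state, the second line applies to the central pressure on any branch where $M$ grows with it.

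Let us verify that the Heintzmann stars \cite{Heint} used in Ref.~\cite{OLPS} form such a family. They have $e^\nu=A(1+Cr^2)^3$. We fix $R$ and label them by $x=CR^2\in(0,1]$. In GR,
\begin{equation}\label{hein}
\frac MR=\frac{3x}{1+7x},\qquad A=A_0(x)=\frac{1}{(1+x)^2(1+7x)},
\end{equation}
so the mass and both redshifts increase with $x$. With $s=r^2/R^2$, the pressure is
\begin{equation}
p=\frac{9x}{16\pi R^2}\,G(sx)\left[F(sx)-F(x)\right]
=\frac{9}{16\pi R^2}\int_s^1x^2G(sx)\left[-F'(ux)\right]du ,
\end{equation}
where
\begin{equation*}
G(y)=\frac{1+7y}{(1+y)^2\sqrt{1+4y}},\quad
F(y)=\frac{(1-y)\sqrt{1+4y}}{1+7y},\quad
-F'(y)=\frac{2(1+y)(3+7y)}{(1+7y)^2\sqrt{1+4y}} .
\end{equation*}
The derivative of the logarithm of the integrand with respect to $\ln x$ is $T_1(sx)+T_2(ux)$. For $0\leq y\leq1$,
\begin{align}
T_1(y)&=\frac{1-y}{1+y}+\frac{7y}{1+7y}-\frac{2y}{1+4y}\geq\frac{1-y}{2}+\frac{7y}{16}\geq\frac{7}{16},\\
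T_2(y)&=\frac{3-7y}{(1+7y)(3+7y)}-\frac{y(1-2y)}{(1+y)(1+4y)}\geq-\frac16-\frac18 .
\end{align}
The sum is positive, so the pressure increases with $x$ at every $r<R$. For these stars the rule (\ref{rule}) thus applies to the whole pressure profile.

The exact matching condition on the brane is $A=\chi A_0(x)$. To first order in $\chi-1$, the shift of $x$ at fixed $A$ is
\begin{equation}\label{dx}
\delta x=\frac{(1+x)(1+7x)}{3(3+7x)}\,(\chi-1).
\end{equation}
For the DMPR and CFM exteriors this has the signs found in Ref.~\cite{OLPS}. It is smaller by the factor $(1+7x)/(3+7x)$, because Eq.~(\ref{dx}) includes the dependence of $M$ on $C$.

\section{The effect of an arbitrary Weyl fluid}

We now compute $\chi$ and $M_K$ for a general admissible exterior. Since $(re^\nu)'=e^\nu(1+2w)$, Eq.~(\ref{wp}) gives
\begin{equation}\label{ypp}
(re^\nu)''=\frac{e^{\nu+\lambda}}{r}\left[(2+w)E+wQ\right]=\frac{r\,e^{\nu+\lambda}}{4\pi\sigma}\,{\cal S},
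\end{equation}
where
\begin{equation}\label{S}
{\cal S}=(6+2r\nu')\,\U^++r\nu'\,\Pd^+ .
\end{equation}
By Eq.~(\ref{match}), the function $(re^\nu)'$ equals $\chi$ at the surface, and it tends to $1$ at infinity. The function $r(re^\nu)'-re^\nu=2rwe^\nu$ has derivative $r(re^\nu)''$, and goes from $2M\chi$ to $2M_K$. Integrating Eq.~(\ref{ypp}) with the weights $1$ and $r-2M$, we obtain
\begin{align}
1-\chi&=\frac{1}{4\pi\sigma}\int_R^\infty r\,e^{\nu+\lambda}\,{\cal S}\,dr, \label{law1}\\
M_K-M&=\frac{1}{8\pi\sigma}\int_R^\infty (r-2M)\,r\,e^{\nu+\lambda}\,{\cal S}\,dr. \label{law2}
\end{align}
Both weights are positive, and Eq.~(\ref{rule}) gives our first result.

\medskip\noindent
{\bf (I)} {\it For every seed, tension and admissible exterior, the pressure and the compactness are increased at fixed redshift if and only if the integral (\ref{law1}) is negative. They are increased at fixed $M_K$ if and only if the integral (\ref{law2}) is negative.}
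\medskip

In an attractive field, $\U^+$ and $\Pd^+$ enter ${\cal S}$ with coefficients of the same sign. The two examples of Ref.~\cite{OLPS} differ for another reason. The DMPR exterior has $\Pd^+=-2\,\U^+$, hence ${\cal S}=6\,\U^+$, and the matching conditions force $E=-Q_RR^2/r^2$ to be negative. Eqs.~(\ref{law1}) and (\ref{law2}) give
\begin{equation}\label{dmpr}
\chi=1+Q_R,\qquad M_K=M-(R-M)Q_R .
\end{equation}
For $\U^+=0$, which is the CFM exterior, $K$ is a positive constant and so $w>0$. Eq.~(\ref{Qp}) shows that $Q$ stays positive. Hence $\Pd^+>0$ and ${\cal S}>0$, so that $\chi<1$ and $M_K>M$.

The opposite case, $\Pd^+=0$, cannot occur. It would imply $E=3Q$, and Eq.~(\ref{Qp}) would give $Q=Q_R(r/R)^2(N_R/N)^4$, which is not integrable. The role of the dark radiation must therefore be isolated by eliminating $\Pd^+$ from the law, rather than by setting it to zero. For this purpose we define
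\begin{equation}
\Psi=N+\frac{2K}{r(1+b)}=N\left(1+\frac{2bw}{1+b}\right),
\end{equation}
which tends to $1$ at infinity. Using $N'=K/r^2b$, $K'=EN/b$ and Eq.~(\ref{e1}), we find
\begin{equation}
\Psi'=\frac{K}{r^2}\left[\frac1b-\frac{2}{1+b}-\frac{1-b}{b(1+b)}\right]+\frac{N(2+h)E}{r\,b(1+b)^2}.
\end{equation}
The bracket vanishes identically. The surface redshift $z=1/N_R-1$ therefore obeys
\begin{equation}\label{law3}
\frac{z-z_C}{1+z}=\int_R^\infty\frac{N(2+h)}{r\,b(1+b)^2}\,E\,dr,
\qquad z_C=\frac{2b_Rw_R}{1+b_R}.
\end{equation}
The weight multiplying $E$ is positive by Eq.~(\ref{hb}). Moreover, $z_C$ is a strictly increasing function of $b_R$, and for $f^*_R=0$ it equals the GR redshift $z_0=(1-2M/R)^{-1/2}-1$. Thus $z_C>z_0$. Since $\chi=(1+z_0)^2/(1+z)^2$, we reach the following conclusion.

\medskip\noindent
{\bf (II)} {\it For every seed and tension, an admissible exterior with $\U^+\geq0$ has $z\geq z_C>z_0$, whatever its dark pressure. It therefore reduces the pressure and the compactness at fixed redshift. An exterior with $\U^+\leq0$ has $z\leq z_C$. In both cases $z=z_C$ only for $\U^+\equiv0$, and this exterior also reduces them at fixed $M_K$.}
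\medskip

Exteriors with positive dark radiation exist for every star. Indeed, take any integrable $E>0$ small enough to keep $b>0$. Then $K$ increases, $w$ stays positive, and the exterior is admissible. Each of these is a counterexample to the first half of the conjecture of Ref.~\cite{OLPS}. The second half is true for all seeds and tensions when the dark pressure acts alone.

The choice of observable matters here. The ADM mass is $M-Rf^*_R/2+\frac12\int_R^\infty E\,dr$, which is less than $M$ whenever $\U^+\leq0$. A comparison at fixed ADM mass would give an increase even for the CFM exterior.

\section{The critical dark radiation}

One might try to save the conjecture by restricting it to negative dark radiation. We now show that this also fails, and we find how negative $\U^+$ has to be.

By Eqs.~(\ref{law1}) and (\ref{law2}), an exterior with ${\cal S}\equiv0$ has $\chi=1$ and $M_K=M$, so it has no effect at all. Eq.~(\ref{ypp}) then fixes $e^\nu$, and Eq.~(\ref{Qp}) reduces to $Q'=-2Q/(2r-3M)$. Marking this exterior with a star, we have
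\begin{equation}\label{neutral}
N_*^2=1-\frac{2M}{r},\qquad b_*^2=N_*^2\left[1+Q_R\frac{2R-3M}{2r-3M}\right],\qquad
E_*=-\frac{a_R}{(2r-3M)^2},
\end{equation}
where $a_R=M(2R-3M)Q_R>0$. Its dark radiation is
\begin{equation}\label{Ustar}
\U_*(r)=-\frac{4\pi\sigma f^*_R}{3}\,\frac{M(2R-3M)}{(1-2M/R)\,r^2(2r-3M)^2},
\end{equation}
which is negative and independent of $\sigma$. The metric (\ref{neutral}) is the known ``temporal Schwarzschild'' solution \cite{GM,CFM,PdL,COR}.\footnote{Continuity of $\nu'$ fixes its mass parameter to be $M$, and continuity of $b$ then makes the deformation positive. This agrees with the relation between the surface pressure and the exterior constant in Ref.~\cite{PdL}. Ref.~\cite{COR} reports the opposite sign.} What we shall prove is that it separates the two kinds of behavior.

Let us first consider exteriors without a photon sphere, that is, with $w<1$ for all $r\geq R$. This is automatic if $M/R<1/3$ and $E\leq1/3$, and in particular if $M/R<1/3$ and $\U^+\leq0$. Indeed, in that case $w_R<1$, and at a point with $w=1$ Eqs.~(\ref{e2}) and (\ref{wp}) would give $2b^2rw'=3E-1-3b^2<0$.

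Wherever $w>0$ we define
\begin{equation}
\Theta=E+\frac{wQ}{2+w},\qquad \mu=\frac{rw}{1+2w},\qquad a=\frac{r^2w(2+w)}{(1+2w)^2}\,Q .
\end{equation}
The function $\Theta$ has the sign of ${\cal S}$. The other two start from $\mu(R)=M$ and $a(R)=a_R$, and they are constant on the exterior (\ref{neutral}). Eqs.~(\ref{wp}) and (\ref{Qp}) become
\begin{equation}
rw'=-w(1+2w)+\frac{2+w}{2b^2}\,\Theta,\qquad
rQ'=(1-w)\,\Theta-\frac{2(1+2w)}{2+w}\,Q .
\end{equation}
We now differentiate $\mu$ and $a$, using Eq.~(\ref{e2}) and
\begin{equation*}
\frac{d}{dw}\,\frac{w(2+w)}{(1+2w)^2}=\frac{2(1-w)}{(1+2w)^3}.
\end{equation*}
All terms without $\Theta$ cancel, leaving $\mu'=c_1\Theta$ and $a'=c_2\Theta$, with
\begin{equation}
c_1=\frac{2+w}{2b^2(1+2w)^2},\qquad
c_2=\frac{r(1-w)(2+w)}{(1+2w)^2}\left(w+\frac{Q}{1+Q}\right).
\end{equation}
On the other hand, $2r-3\mu=r(2+w)/(1+2w)$, so that $\Theta=E+a/(2r-3\mu)^2$. With $D=E-E_*$ this reads
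\begin{equation}
\Theta=D+d_1(\mu-M)+d_2(a-a_R),
\end{equation}
where
\begin{equation}
d_1=\frac{3a_R(4r-3\mu-3M)}{(2r-3\mu)^2(2r-3M)^2},\qquad d_2=\frac{1}{(2r-3\mu)^2}.
\end{equation}
Hence $\Theta$ satisfies the Volterra equation
\begin{equation}\label{volt}
\Theta(r)=D(r)+\int_R^r\left[d_1(r)c_1(s)+d_2(r)c_2(s)\right]\Theta(s)\,ds .
\end{equation}
Let $J$ be the maximal interval starting at $R$ on which $w>0$ and $Q>0$. On $J$ we have $0<\mu<r/2$ and $w<1$, so the kernel is continuous and positive. The Neumann series of Eq.~(\ref{volt}) converges on compact subintervals of $J$. It shows that $D\geq0$ implies $\Theta\geq D$ on $J$, and that $D\leq0$ implies $\Theta\leq D$ on $J$.

Suppose that $D\geq0$. Then $\mu\geq M$ and $a\geq a_R$ on $J$, so neither $w$ nor $Q$ can vanish at a finite endpoint. Thus $J=[R,\infty)$ and $\Theta\geq D$ everywhere. Eqs.~(\ref{law1}) and (\ref{law2}) give $\chi<1$ and $M_K>M$, unless $D\equiv0$.

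Suppose instead that $D\leq0$, so that $E\leq E_*<0$. By Eq.~(\ref{Qp}), $Q'<0$ at any zero of $Q$. By Eq.~(\ref{wp}), $w'<0$ at any zero of $w$. Each of them therefore stays negative once it has vanished. Where $w>0$ and $Q\leq0$ we have $\Theta\leq E<D$, so $\Theta\leq D$ holds for as long as $w>0$. There are two possibilities.
\begin{itemize}
\item If $w$ never vanishes, Eqs.~(\ref{law1}) and (\ref{law2}) give $\chi>1$ and $M_K<M$, unless $D\equiv0$.
\item If $w$ vanishes at $r_1$, then $\mu\leq M$ gives $w\leq w_*$ for $r<r_1$, while $w\leq0<w_*$ for $r\geq r_1$. Since $\ln N_R=-\int_R^\infty w\,dr/r$, we again have $\chi>1$. Also $M_K\leq0<M$.
\end{itemize}
We have proved the following.

\medskip\noindent
{\bf (III)} {\it For every seed and tension, consider an admissible exterior without a photon sphere and with $\U^+\not\equiv\U_*$. If $\U^+\leq\U_*$ everywhere, it increases the pressure and the compactness. If $\U^+\geq\U_*$ everywhere, it reduces them. Both statements hold at fixed redshift and at fixed $M_K$.}
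\medskip

The threshold is sharp, since $\U_*$ itself has no effect. The CFM exterior lies above it. The DMPR exterior lies below it, because there $0<\U_*/\U^+\leq M/(2R-3M)<1$.

Now take $\U^+=\theta\,\U_*$ with $0<\theta<1$, for any seed with $M/R<1/3$. The mass function decreases, so $b>0$. The argument for $D\geq0$ used only the differential equations, and it gives $w>0$ throughout. This exterior is therefore admissible. Its dark radiation is negative everywhere, and yet it reduces the pressure and the compactness.

The proof of (III) stops at the photon sphere, where $c_2$ changes sign. For the redshift, a different argument covers the whole range $M/R<4/9$. We assume $h_R\leq2$, which by Eq.~(\ref{match}) is equivalent to
\begin{equation}\label{tension}
Q_R\leq \tau(2-3\tau),\qquad \tau=\frac{M}{2R-3M}.
\end{equation}
This requires $\tau<2/3$, that is, $M/R<4/9$. Conversely, since $Q_R\propto1/\sigma$, it holds for every such seed once $\sigma$ is large enough.

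On the exterior (\ref{neutral}), Eq.~(\ref{e3}) has the positive decaying solution
\begin{equation}
\varphi=N_*\int_r^\infty\frac{ds}{s^2b_*N_*^2},\qquad
r^2b_*(\varphi N_*'-N_*\varphi')=1 .
\end{equation}
The function $\eta=b_*(2+r\varphi'/\varphi)$ obeys Eq.~(\ref{hp}) with $b_*$ in place of $b$. At infinity, $r\varphi\to1$, $(r\varphi)'\to0$ and $\eta\to1$. For any other admissible exterior of the same star, let $W=rN\varphi(h-\eta)$. Using Eq.~(\ref{hp}) for $h$ and $\eta$, together with $rN'/N=h/b-2$ and $r\varphi'/\varphi=\eta/b_*-2$, we obtain
\begin{equation}
W'=N\varphi\left[(1-h\eta)\left(\frac1b-\frac1{b_*}\right)+3(b_*-b)\right].
\end{equation}
At infinity $W\to1$. The two exteriors share $h_R$, so the Wronskian above gives $W(R)=N_R/N_*(R)=\sqrt\chi$. Hence
\begin{equation}\label{law4}
1-\sqrt\chi=\int_R^\infty\frac{N\varphi}{b\,b_*}\,(1+3bb_*-h\eta)\,(b_*-b)\,dr .
\end{equation}

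To find the sign of the weight we show that $|\eta|\leq b_*$. From Eqs.~(\ref{neutral}) and (\ref{tension}),
\begin{align}
r(1-b_*^2+E_*)&=2M-\frac{MQ_R}{2\tau}\left[1+\frac{3M^2}{(2r-3M)^2}\right]\nonumber\\
&\geq2M-M\Big(1-\frac{3\tau}{2}\Big)(1+3\tau^2)>0 ,\label{pos}
\end{align}
where the last step uses $3\tau^2<2\tau$. In particular $b_*<1$. We also have $b_*>N_*>1/3$. Eqs.~(\ref{e1}) and (\ref{e3}) imply
\begin{equation}
\left[b_*(r\varphi)'\right]'=\frac{\varphi\,(1-b_*^2+E_*)}{2r\,b_*}>0 .
\end{equation}
Since $(r\varphi)'$ vanishes at infinity, it is negative, and so $\eta<b_*$. The function $g=-r^2b_*\varphi'$ is therefore positive. It is also increasing, because $g'=-E_*\varphi/b_*$. Hence
\begin{equation}
\varphi(r)=\int_r^\infty\frac{g\,ds}{s^2b_*}\geq\frac{g(r)}{r},
\end{equation}
which gives $\eta\geq2b_*-1>-b_*$.

Eq.~(\ref{hb}) gives $|h|\leq2$. Wherever $b>1/3$ we thus have
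\begin{equation}
1+3bb_*-h\eta\geq1+b_*(3b-2)>1-b_*>0 .
\end{equation}
The sign of the integrand in Eq.~(\ref{law4}) is then that of $b_*-b$, which is the sign of $m-m_*$. This proves our last result.

\medskip\noindent
{\bf (IV)} {\it Let the star satisfy Eq.~(\ref{tension}), and consider an admissible exterior with $2m(r)/r<8/9$ and $\U^+\not\equiv\U_*$. If
\begin{equation}
\int_R^r s^2\,(\U^+-\U_*)\,ds\leq0\qquad\text{for all }r\geq R,
\end{equation}
it increases the pressure and the compactness at fixed redshift. If this integral is non-negative for all $r\geq R$, it reduces them.}
\medskip

Here $\U^+$ may cross $\U_*$, since only the enclosed dark mass is compared. The condition $2m/r<8/9$ is automatic for $\U^+\leq0$.

Under the condition (\ref{tension}), result (II) also bounds the redshift. Every exterior with $\U^+\leq0$ has
\begin{equation}\label{z2}
z\leq z_C=\frac{2(h_R-2b_R)}{1+b_R}\leq\frac{4(1-b_R)}{1+b_R}<2 ,
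\end{equation}
because $b_R>1/3$. The bound $z<2$ was found in Ref.~\cite{PdL} for a uniform interior with the exterior $\U^+=0$.

\section{Conclusions}

We have determined the effect of a general exterior Weyl fluid on the stars of the MGD approach, without expanding in the inverse brane tension. The dark radiation and the dark pressure act only through the combination $(6+2r\nu')\,\U^++r\nu'\,\Pd^+$, whose integrals give the exact changes in the redshift and in the Keplerian mass. The conjecture of Ref.~\cite{OLPS} is correct for dark pressure acting alone, and false for dark radiation. Positive dark radiation reduces the pressure and the compactness, and so does weak negative dark radiation. Under the hypotheses of (III) or (IV), the effect changes sign exactly at the profile (\ref{Ustar}). The increase found for the DMPR exterior is due to its dark radiation lying below this profile.

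Apart from the dependence of $Q_R$ on $\sigma$, the interior entered Sections {\bf 4} and {\bf 5} only through $w_R>0$ and $Q_R>0$. The statements about $\chi$, $z$ and $M_K$ therefore hold for any interior with these signs, if $M$ is read as $Rw_R/(1+2w_R)$.

Two questions remain open. We have not established the threshold at fixed $M_K$ for exteriors with a photon sphere, although the exact law (\ref{law2}) still applies to them. Also, our analysis uses only the equations on the brane, and does not decide which exteriors extend to a regular bulk. The far field of linearized RS gravity \cite{GT} is $e^\nu\simeq1-2M_K/r-4M_K\ell^2/3r^3$, where $\ell$ is the curvature radius of the bulk. It has $(re^\nu)''<0$, and hence ${\cal S}<0$. If this sign persists down to the surface, result (I) shows that the bulk increases the pressure. The approximate model of Ref.~\cite{OL}, built on this far field, indeed has $\chi>1$. The reduction reported there refers to a different comparison, in which the central redshift is allowed to change.

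\end{document}
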